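\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ai}{a_\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{\|#1\|_{\omega}}
\newcommand{\nh}[1]{\|#1\|_{1,\omega}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}. \emph{#2}.}

\title{A short construction of two colliding and collapsing solitons\\
for the 2D Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

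\begin{document}
\maketitle

\begin{abstract}
Collot, Ghoul, Masmoudi and Nguyen proved that the planar parabolic-elliptic Keller-Segel system has a solution in which two stationary states shrink and collide at the same time. A mass $16\pi$ then concentrates at one point, at the rate predicted by Seki, Sugiyama and Vel\'azquez. We give a short and self-contained proof of this theorem. The blowup law is obtained by testing the equation against three fixed functions, and the remainder is controlled by one weighted $L^2$ estimate around an explicit profile. No approximate eigenfunction, matched asymptotic expansion or higher order energy is needed. We also identify the constant in the blowup law as a weighted capacity, which gives its sign without numerical computation.
\end{abstract}

\section{Introduction}

\subsection{The Keller-Segel system in the plane and the main result}

This article concerns the parabolic-elliptic Keller-Segel system
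\begin{equation}\label{KS}
\pa_t u=\Delta u-\nabla\cdot(u\nabla\Phi_u),\qquad \Phi_u=-\frac1{2\pi}\ln|x|*u,\qquad u(0)=u_0\ge0,
\end{equation}
on $\R^2$, a model for the aggregation of cells by chemotaxis \cite{KS,JL}. The mass $\int u$ is preserved by the flow and by the scaling $u\mapsto\lambda^{-2}u(x/\lambda,t/\lambda^2)$. A solution is global if its mass is at most $8\pi$, and blows up in finite time otherwise \cite{BDP,Wei}. This threshold is the mass of the stationary state, or soliton,
$$
U(x)=\frac{8}{(1+|x|^2)^2}.
$$

The best understood singularity is the collapse of one soliton, at a scale comparable to $\sqrt{T-t}\,e^{-\sqrt{|\ln(T-t)|/2}}$. It was constructed in \cite{HV}, and its stability was proved in \cite{RS,CGMN22}. It is the only singularity of nonnegative radial solutions \cite{Miz,BCb}, and it can occur at several points at once \cite{BDPM}. Each of these singular points receives the mass $8\pi$. Seki, Sugiyama and Vel\'azquez \cite{SSV} predicted by formal expansions that two solitons can collapse onto the same point. Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN} gave the first proof, and we know of no other.

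The rate of this collapse involves a constant that we now recall. Let $\ai=(2,0)$ and
\begin{equation}\label{Psi}
\Psi(z)=\frac{|z|^2}{4}-1-4\ln\frac{|z-\ai|\,|z+\ai|}{4}.
\end{equation}
By \cite[Lemma 4.1]{SSV}, the equation
\begin{equation}\label{Omega}
\Delta\Omega-\nabla\Psi\cdot\nabla\Omega-\Omega=0\qquad\text{in }\R^2\setminus\{\pm\ai\}
\end{equation}
has a solution which is even in each variable, grows at most polynomially, and satisfies
\begin{equation}\label{defA}
\Omega\big(\ai+\zeta(\cos\vartheta,\sin\vartheta)\big)=\frac1{\zeta^4}+\frac{2+\cos2\vartheta}{8\zeta^2}-\frac{\cos3\vartheta}{48\zeta}+\frac{\cos^4\vartheta}{16}+A+o(1)
\end{equation}
as $\zeta\to0$. This defines the number $A$. As in \cite{CGMN}, we set
$$
\gamma_1=\frac3{16}-16A,\qquad
\Ec=\Big\{u:\ \sum_{k=0}^2\int_{\R^2}\la x\ra^{\frac32+2k}|\nabla^ku|^2dx<\infty\Big\}.
$$
Our purpose is to give a short proof of the main theorem of \cite{CGMN}.

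\begin{theorem}[Collision of two collapsing solitons]\label{thm}
We have $\gamma_1>0$. There is a smooth positive $u_0\in L^1\cap\Ec$ whose solution to \eqref{KS} blows up at a finite time $T$, at the origin only, and has the form
$$
u(x,t)=\frac1{\lambda^2(t)}U\Big(\frac{x-x_0(t)}{\lambda(t)}\Big)+\frac1{\lambda^2(t)}U\Big(\frac{x+x_0(t)}{\lambda(t)}\Big)+\tilde u(x,t).
$$
Here
\begin{equation}\label{rate}
\lambda(t)=C_1(t)\sqrt{T-t}\,e^{-\sqrt{\gamma_1|\ln(T-t)|}}
\end{equation}
with $c_*\le C_1(t)\le c^*$ on $[0,T)$ for some $0<c_*<c^*$, and as $t\to T$,
$$
\frac{x_0(t)}{\sqrt{T-t}}\to(2,0),\qquad\lambda^2(t)\|\tilde u(t)\|_{L^\infty}\to0.
$$
The mass concentrated at the origin is
\begin{equation}\label{mass}
\lim_{\delta\downarrow0}\lim_{t\uparrow T}\int_{|x|<\delta}u(x,t)\,dx=16\pi.
\end{equation}
\end{theorem}

The initial datum we obtain is the sum of two solitons, multiplied by a constant slightly larger than one; see \eqref{data}.

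\subsection{Comments and novelties}

\paragraph{Comparison with the original proof.}
Let $\nu=\lambda/\sqrt{T-t}$. In \cite{CGMN}, the law \eqref{rate} comes from an eigenvalue of size $|\ln\nu|^{-1}$ of the linearized operator. Two approximate eigenfunctions are built by matching inner and outer expansions up to fourth order, and the sum of the solitons is corrected to the same order. The remainder is then shown to be $O(\nu^2|\ln\nu|^{-2})$ by a bootstrap argument involving five norms. Three observations allow us to avoid these steps.
\begin{itemize}
\item[(i)] \emph{The blowup law follows from a test function.} We integrate the solution against a function $h$ in the kernel of the adjoint of \eqref{Omega}. The time derivative of this integral has no term that is linear in the deviation from two Dirac masses. Its leading part is an explicit integral of $U$.
\item[(ii)] \emph{An explicit profile is accurate enough.} Because of (i), it suffices to know that the remainder is $O(\nu^2)$. Away from the solitons, this is the size of the solution itself. So the solution never has to be described there, and nothing has to be matched.
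\item[(iii)] \emph{One energy closes the argument.} Its dissipation absorbs the nonlinear term, and its weight also controls the far field. The only modulation term that is not perturbative is, to leading order, a time derivative.
\end{itemize}
No result of \cite{CGMN} is used. From \cite{SSV} we only take \eqref{defA}, to check in Appendix \ref{app:gamma} that our constant is $\gamma_1$. Otherwise we rely on the local Cauchy theory and on classical linear estimates.

\paragraph{The constant in the blowup law.}
We show that
\begin{equation}\label{gammabounds}
\gamma_1=\frac1\pi\int_{\R^2}e^{\Psi}|\nabla h|^2dz,\qquad \frac{4}{7e}\le\gamma_1<\frac12 .
\end{equation}
Thus $\pi\gamma_1$ is the capacity of $\{\pm\ai\}$ for the weight $e^\Psi$, and the rate \eqref{rate} differs from that of a single soliton. The bounds give $-\frac5{256}<A<0$. This proves the sign of $A$, which in \cite{SSV,CGMN} rests on a numerical computation. It also shows that the numerical range $-1\le A\le-0.9$ quoted in \cite{CGMN} cannot hold with the normalization \eqref{defA}. The theorem depends only on the definition of $A$, and is not affected.

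\paragraph{Origin of the ingredients.}
The scenario and the outer equation \eqref{Omega} are due to \cite{SSV}. Our weight $\omega$ is the weight of \cite{CGMN}, modified at infinity. Our energy is a variant of their matched scalar product, and the correction we add to it plays the role of their second decomposition. The Hessian of the free energy was introduced in the blowup analysis by Rapha\"el and Schweyer \cite{RS}; see also \cite{CD} for its spectral gap, \cite{CGMN22} for the coercivity of the dissipation around one soliton, and \cite{BP} for the kernel of the linearized Liouville equation.

The symmetrized weak formulation goes back to Senba and Suzuki \cite{SS}, and was used in \cite{CLW} to follow the motion of Dirac masses. Second moments determine the scale in the infinite time blowup at mass $8\pi$ \cite{DPDMW,BCa}. Computing a slow leakage rate with an equilibrium potential is a standard device in metastability \cite{BEGK}. The final topological argument is of the type used in \cite{BK,MZ}.

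\subsection{Strategy of the proof}

\noindent - \underline{Step 1} (Three moments): In self-similar variables $(z,\tau)$, the solution $w$ should converge to $8\pi(\delta_{\ai}+\delta_{-\ai})$. Let $\sigma$ be the difference. We test it against three functions $h,p,g$ and call the results $m,X,Y$. With $L=|\ln\nu|$, we find
$$
m'\approx-8\pi\gamma_1\nu^2,\qquad X'=X+O(\nu^2),\qquad Y'=Y+O(\nu^2),\qquad m=8\pi\nu^2L+Y+O(\nu^2).
$$
If $Y$ stays of size $\nu^2$, then $m'/m=-\gamma_1/L+O(L^{-2})$, which integrates to \eqref{rate}.

\smallskip
\noindent - \underline{Step 2} (The profile): We write $w=W+\vep$. Here $W$ is a truncation of the Gibbs density in the potential generated by the two solitons and by the self-similar drift. The relations of Step 1 hold as soon as $\vep=O(\nu^2)$ in a weighted $L^2$ space.

\smallskip
\noindent - \underline{Step 3} (Energy estimate): This bound on $\vep$ is propagated by a localized Hessian $E$ of the free energy. The variation of the scale contributes the term $-4\nu\nu'n$ to $E'$, where $n$ is the local mass of $\vep$. Mass conservation gives $n'\approx-16\pi L\nu\nu'$. We therefore remove this term by working with $E-n^2/(8\pi L)$.

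\smallskip
\noindent - \underline{Step 4} (Shooting): We adjust the mass and the distance of the two initial solitons so that the unstable moments $X$ and $Y$ remain of size $\nu^2$ for all times.

\subsection{Organization of the article}

Section \ref{sec:not} fixes the notation. The test functions are introduced in Section \ref{sec:test}, and the two coercivity estimates are proved in Section \ref{sec:coer}. Section \ref{sec:W} studies the profile. Section \ref{sec:boot} defines the bootstrap regime and derives the modulation equations. Section \ref{sec:an} contains the energy estimate and the proof of Theorem \ref{thm}. Appendix \ref{app:ineq} collects elementary weighted inequalities, and Appendix \ref{app:gamma} proves \eqref{gammabounds}.

\section{Notation}\label{sec:not}

\noindent\textbf{Analysis on $\R^2$}. We write $\la z\ra=(1+|z|^2)^{1/2}$. A function is called \emph{even} if it is even in each of $z_1$ and $z_2$. We fix a smooth, radial, nonincreasing cut-off $\chi$, equal to $1$ for $|z|\le4$ and to $0$ for $|z|\ge5$. The Newtonian kernel and its truncation are
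$$
\Gamma(z)=-\frac1{2\pi}\ln|z|,\qquad G=\Gamma\,\mathbf 1_{\{|z|\le1\}}.
$$
The field $\nabla\Phi_f$ always means $\nabla\Gamma*f$.

\medskip
\noindent\textbf{Inequalities}. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ are independent of the parameters $\nu,b$ below, and of the bootstrap constant $K$. The scale $\nu$ is always small, depending on $K$.

\medskip
\noindent\textbf{The Cauchy problem}. We use the following standard facts; see \cite{Wei} and \cite[Section 3]{BCb}. A datum $u_0\in L^1$ generates a unique maximal mild solution, which is smooth for $t>0$ and keeps the sign, mass and symmetries of $u_0$. On compact subintervals of its lifespan, nearby data also generate solutions, and these depend continuously on the data in $L^1$. Since $L^2$ is subcritical, Duhamel's formula gives for each $M$ two constants $s_M\in(0,1]$ and $C_M$ such that
\begin{equation}\label{lwp}
\|u(t_0)\|_{L^1\cap L^2}\le M\quad\Longrightarrow\quad u\text{ exists on }[t_0,t_0+s_M]\ \text{ and }\ \|\nabla u(t_0+s_M)\|_{L^\infty}\le C_M.
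\end{equation}
Our data satisfy $\la x\ra^2u_0\in H^k$ for all $k$. This persists throughout the lifespan, because the drift $\nabla\Phi_u$ and its derivatives are bounded on compact time intervals. It justifies all the integrations by parts below.

\medskip
\noindent\textbf{Self-similar variables}. The blowup time will be $T=1$. We set
$$
u(x,t)=\frac{w(z,\tau)}{1-t},\qquad z=\frac{x}{\sqrt{1-t}},\qquad\tau=-\ln(1-t),
$$
and a prime denotes $d/d\tau$. Then $w(0)=u_0$, and \eqref{KS} becomes
\begin{equation}\label{eqw}
\pa_\tau w=\nabla\cdot J,\qquad J=\nabla w-w\nabla\Phi_w-\frac z2w.
\end{equation}

\noindent\textbf{Stationary states}. Our parameters are a scale $\nu$ and a position $a=(2+b,0)$. We always assume that
\begin{equation}\label{adm}
|b|<\nu^2L^2,\qquad\text{where }L=|\ln\nu|.
\end{equation}
The symbol $\pa$ alone stands for $\pa_\nu$ or $\pa_b$, at fixed $z$. We set
$$
d_\pm=\big(\nu^2+|z\mp a|^2\big)^{1/2},\qquad d=\min(d_+,d_-),\qquad U_\pm=\frac{8\nu^2}{d_\pm^4},
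$$
so that $\Phi_{U_\pm}=-4\ln d_\pm$. Near $a$ we use the variables $\xi=z-a$ and $y=\xi/\nu$.

\medskip
\noindent\textbf{Weights}. Let $\theta(z)=\big(1-\chi(z/10)\big)\big(\frac12-7|z|^{-2}\big)$, and let $\Theta$ be the radial function with $\Theta(0)=0$ and $\nabla\Theta=(\frac12-\theta)z$. Thus $\Theta=|z|^2/4$ for $|z|\le40$, and $e^\Theta\sim\la z\ra^7$. We define
$$
\omega=\frac{(d_+d_-)^4e^{-\Theta}}{8|2a|^4e^{-|a|^2/4}},\qquad\no{\vep}^2=\int\omega\vep^2,\qquad\nh{\vep}^2=\int\omega\big(|\nabla\vep|^2+(1+d^{-2})\vep^2\big).
$$
This weight satisfies
\begin{equation}\label{om1}
\omega\sim d^4\la z\ra^{-3},\qquad|\nabla\omega|\lesssim\frac\omega d,\qquad|\pa\omega|\lesssim\omega\Big(1+\frac1d\Big),\qquad\nabla\ln\omega=-\nabla\Phi_{U_++U_-}-\frac z2+\theta z.
\end{equation}
For $|z|\ge40$ we have $z\cdot\nabla\ln\omega\le\frac{8|z|}{|z|-|a|}-7\le\frac32$ and $z\cdot\nabla\theta\ge0$. Hence, on all of $\R^2$,
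\begin{equation}\label{om2}
\omega\,\nabla\cdot\Big(\frac{\theta z}{\omega}\Big)=z\cdot\nabla\theta+\theta(2-z\cdot\nabla\ln\omega)\ge\frac\theta2 .
\end{equation}
For $|\xi|\le1$ we can write
\begin{equation}\label{om3}
\frac{\nu^2}{\omega}=U_+e^{\psi},\qquad\psi=\frac{|z|^2-|a|^2}{4}-4\ln\frac{d_-}{|2a|}.
\end{equation}
The function $\psi$ is smooth in $(\xi,b,\nu^2)$. At $\xi=0$, $\nu=0$ it vanishes, and its gradient in $\xi$ is $\frac a2-\frac{2a}{|a|^2}=O(b)$. Taylor's formula and \eqref{adm} give
\begin{equation}\label{psi}
\psi=\frac{|\xi|^2}4+\frac{\xi_1^2-\xi_2^2}8+O(\nu^2+|\xi|^3),\qquad|\pa_\nu\psi|\lesssim\nu,\qquad|\pa_b\psi|\lesssim d.
\end{equation}

\noindent\textbf{Linearized operator}. We use the symmetric operator and the local mass
$$
\Ms\vep=\omega\vep-\nu^2G*\vep,\qquad n=\int\chi\vep .
$$

\section{The three test functions}\label{sec:test}

In this section $\xi=z-\ai$ and $\zeta=|\xi|$, and a bar denotes the average over the circle of radius $\zeta$ around $\ai$. Let $\psi_0$ be the function $\psi$ for $\nu=b=0$. Then $\Delta\Psi=1$ away from $\pm\ai$, and for $\zeta\le1$,
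\begin{equation}\label{psi0}
\Psi=-4\ln\zeta+\psi_0,\qquad\psi_0=\frac{\zeta^2}4+\frac{\xi_1^2-\xi_2^2}8+O(\zeta^3).
\end{equation}

\subsection{The equilibrium potential}

\begin{proposition}[The function $h$]\label{prop:h}
There is a unique continuous function $h$ on $\R^2$ such that
\begin{equation}\label{eqh}
\Delta h+\nabla\Psi\cdot\nabla h=0\ \text{ in }\R^2\setminus\{\pm\ai\},\qquad h(\pm\ai)=1,\qquad\lim_{|z|\to\infty}h=0.
\end{equation}
It is even and of class $C^2$. For $j\le2$,
\begin{equation}\label{hbound}
|\nabla^j(1-h)|\lesssim\zeta^{4-j}\ \text{ for }\zeta\le1,\qquad|\nabla^jh|\lesssim|z|^je^{-\Psi}\ \text{ for }|z|\ge4.
\end{equation}
The number $\gamma=\frac1\pi\int e^\Psi|\nabla h|^2$ is finite and positive, and
\begin{equation}\label{hflux}
\overline{\pa_\zeta h}=-\frac\gamma4\zeta^3+O(\zeta^5)\qquad\text{for }\zeta\le1.
\end{equation}
\end{proposition}

\begin{proof}
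Uniqueness, and hence evenness, follow from the maximum principle. For existence, let $h_k$ solve the equation in $\{|z|<k,\ |z\pm\ai|>1/k\}$, with value $1$ on the small circles and $0$ on the large one. Then $0\le h_k\le1$. The function $e^{-\Psi}$ is a supersolution, since
$$
(\Delta+\nabla\Psi\cdot\nabla)e^{-\Psi}=-e^{-\Psi}.
$$
By comparison, $1-h_k\lesssim e^{-\Psi}$ for $|z|\le3$ and $h_k\lesssim e^{-\Psi}$ for $|z|\ge3$. A subsequence converges to a solution of \eqref{eqh} with the same bounds. Schauder estimates, on balls of radius $\zeta/2$ near $\ai$ and of radius $1/|z|$ near infinity, give \eqref{hbound}.

As $\nabla\cdot(e^\Psi\nabla h)=0$, the flux $-\oint_{|\xi|=\zeta}e^\Psi\pa_\zeta h$ does not depend on $\zeta\le1$. Multiplying the equation by $h$ and integrating, we see that $\pi\gamma$ is the sum of the fluxes at $\ai$ and $-\ai$. By \eqref{psi0} and \eqref{hbound},
$$
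\frac{\pi\gamma}2=-\oint_{|\xi|=\zeta}e^\Psi\pa_\zeta h=-2\pi\zeta^{-3}\,\overline{\pa_\zeta h}+O(\zeta^2),
$$
which is \eqref{hflux}. Finally $\gamma>0$ because $h$ is not constant.
\end{proof}

We shall prove the theorem with $\gamma$ in place of $\gamma_1$. Lemma \ref{lem:gamma} shows that they are equal.

\subsection{The two unstable moments}

Let $p=\chi\,(|z|^2-12)$. Let $g$ be a smooth, even, compactly supported function with $g=1-\zeta^2/4$ for $\zeta\le1$. Given a solution $w$ of \eqref{eqw}, we set
$$
\sigma=w-8\pi(\delta_{\ai}+\delta_{-\ai}),\qquad m=\la\sigma,h\ra,\qquad X=\la\sigma,p\ra,\qquad Y=\la\sigma,g\ra .
$$
To a test function $\varphi$ we associate the kernel
\begin{equation}\label{kernel}
k_\varphi(z,z')=-\frac1{4\pi}\,\frac{(\nabla\varphi(z)-\nabla\varphi(z'))\cdot(z-z')}{|z-z'|^2}.
\end{equation}
Symmetrization gives $\int w\nabla\Phi_w\cdot\nabla\varphi=\la w\otimes w,k_\varphi\ra$. For $\varphi\in\{p,g\}$, the kernel is the constant $-\Delta\varphi(\ai)/(8\pi)$ when $z$ and $z'$ both lie in $B(\ai,1)$, or both in $B(-\ai,1)$. There we give it this value on the diagonal as well.

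\begin{lemma}[Moment identity]\label{lem:id}
For $\varphi\in\{p,g\}$,
\begin{equation}\label{id}
\la\sigma,\varphi\ra'=\la\sigma,\As\varphi\ra+\la\sigma\otimes\sigma,k_\varphi\ra,\qquad\As\varphi=\Delta\varphi+\frac z2\cdot\nabla\varphi+16\pi\sum_\pm k_\varphi(\cdot,\pm\ai).
\end{equation}
The function $\As\varphi$ is even and $O(\la z\ra^{-1})$. Moreover
\begin{equation}\label{Ag}
\As p=p\ \text{ for }|z|\le4,\qquad\As g=g-\frac{\xi_1^2-\xi_2^2}8+O(\zeta^3)\ \text{ for }\zeta\le1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqw}, $\la\sigma,\varphi\ra'=\la w,\Delta\varphi+\frac z2\cdot\nabla\varphi\ra+\la w\otimes w,k_\varphi\ra$. We expand this in powers of $\sigma$. The constant term is
$$
16\pi(\Delta\varphi+\pa_1\varphi)(\ai)+128\pi^2\big(k_\varphi(\ai,\ai)+k_\varphi(\ai,-\ai)\big).
$$
It vanishes, since $k_\varphi(\ai,-\ai)=-\pa_1\varphi(\ai)/(8\pi)$. This proves \eqref{id}. For $|z|\le4$ we have $\As p=4+|z|^2-16=p$. For $\zeta\le1$ we have $\As g=\Delta g+\nabla\Psi\cdot\nabla g=1-\frac12\xi\cdot\nabla\psi_0$, and \eqref{psi0} gives \eqref{Ag}.
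\end{proof}

\section{Coercivity of the linearized operator}\label{sec:coer}

The parameters $\nu$ and $b$ will be fixed by the orthogonality conditions
\begin{equation}\label{orth}
\int\vep Z_0=\int\vep Z_1=0,\qquad Z_0=\frac{\nu^2}{d^2},\qquad Z_1=\frac{\nu(|z_1|-|a|)}{d^2}.
\end{equation}
These functions are even and Lipschitz. For $z_1>0$ they equal $\la y\ra^{-2}$ and $y_1\la y\ra^{-2}$, and
\begin{equation}\label{Z}
|Z_j|\le\frac\nu d,\qquad|\nabla Z_j|\lesssim\frac\nu{d^2},\qquad|\pa Z_j|\lesssim\frac1d .
\end{equation}

\subsection{The energy}

\begin{proposition}[Coercivity of the energy]\label{prop:E}
Let $\vep$ be even and satisfy \eqref{orth}, and let $E=\int\vep\Ms\vep$. Then
\begin{equation}\label{coerE}
\frac12\no{\vep}^2-\nu n^2\le E\le\frac32\no{\vep}^2+\nu n^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{psi}, we can fix $\eta\in(0,\frac12]$ such that $e^\psi\le\frac54$ for $|\xi|\le\eta$. Write $\vep=\vep_++\vep_-+\vep_0$, where $\vep_\pm=\vep\mathbf 1_{\{|z\mp a|<\eta\}}$. We have $\|\vep_0\|_{L^2}\lesssim\no\vep$ and $\|\vep_\pm\|_{L^1}\lesssim\nu^{-1}\no\vep$. As $G\in L^1\cap L^2$ is supported in the unit ball,
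\begin{equation}\label{E1}
\int\vep\,G*\vep=2\int\vep_+\Phi_{\vep_+}+O(\nu^{-1}\no\vep^2).
\end{equation}

Write $\vep_+=U_+f$, and let $\|\cdot\|$ be the norm of $L^2(U_+dz)$. By \eqref{om3}, $2\nu^2\|f\|^2\le\frac54\no\vep^2$. The form $B(f,\tilde f)=\int U_+f\,\Phi_{U_+\tilde f}$ has norm $O(L)$ on this space, because
$$
\iint U_+(z)U_+(z')\ln^2|z-z'|\,dz\,dz'\lesssim L^2.
$$
Stereographic projection in the variable $y$ turns $U_+dz$ into twice the area measure of the unit sphere. A spherical harmonic $f_l$ of degree $l\ge1$ thus satisfies $-\Delta f_l=\frac{l(l+1)}2U_+f_l$. By Liouville's theorem, $\Phi_{U_+f_l}-\frac2{l(l+1)}f_l$ is constant. Hence $0\le B\le\frac13$ on the span of the harmonics of degree at least two.

The harmonics of degree zero and one span the same space as $1$, $\la y\ra^{-2}$, $y_1\la y\ra^{-2}$ and $y_2\la y\ra^{-2}$. By symmetry and \eqref{orth}, the scalar products of $f$ with these four functions are
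$$
\frac12\Big(n-\int\chi\vep_0\Big),\qquad-\frac12\int\vep_0Z_0,\qquad-\frac12\int\vep_0Z_1,\qquad0 .
$$
All of them are $O(|n|+\no\vep)$. Therefore
$$
2\nu^2|B(f,f)|\le\frac5{12}\no\vep^2+C\nu L\no\vep\big(|n|+\no\vep\big).
$$
With \eqref{E1} and Young's inequality, we get $\nu^2|\int\vep\,G*\vep|\le\frac12\no\vep^2+\nu n^2$ for small $\nu$.
\end{proof}

\subsection{The dissipation}

\begin{proposition}[Coercivity of the dissipation]\label{prop:Q}
There is $c_0>0$ such that every even $\vep$ with $\nh\vep<\infty$ that satisfies \eqref{orth} obeys
\begin{equation}\label{coerQ}
Q(\vep):=\int\frac{|\nabla\Ms\vep|^2}{\omega}+\frac14\int\theta\omega\vep^2\ge c_0\nh\vep^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1}. \emph{A Hardy inequality}. Let $f=\omega\vep$. We claim that
\begin{equation}\label{hardy}
\nh\vep^2\lesssim\int\frac{|\nabla f|^2}\omega+\int\theta\omega\vep^2+\nu^2\int_{|\xi|<2\nu}\vep^2 .
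\end{equation}
By \eqref{om1}, it suffices to bound $\int(1+d^{-2})f^2/\omega$. The integral of $\nabla\cdot(f^2\xi\,d^{-6})$ over $\{|\xi|<1\}$ is nonnegative, so
$$
\int_{|\xi|<1}\Big(4-\frac{6\nu^2}{d^2}\Big)\frac{f^2}{d^6}\le2\int_{|\xi|<1}\frac{|f||\nabla f|}{d^5}\le\int_{|\xi|<1}\Big(\frac{f^2}{d^6}+\frac{|\nabla f|^2}{d^4}\Big).
$$
Since $6\nu^2/d^2\le\frac65$ for $|\xi|\ge2\nu$, this controls the unit balls around $\pm a$. For $|z|\ge50$ we have $\theta\ge\frac14$. The remaining region is controlled by the Poincar\'e inequality on $\{|z|<60,\ |z\pm a|>1\}$, where $\omega\sim1$. This proves \eqref{hardy}.

\step{2}{Compactness at the scale of the solitons} Suppose that \eqref{coerQ} fails. Then there are sequences $\nu_k\to0$, $b_k$ and $\vep_k$ with $\nh{\vep_k}=1$ and $Q(\vep_k)\to0$. We omit the index on the parameters, and set $q_k(y)=\nu^2\vep_k(a+\nu y)$. Then
$$
\int_{|y|<1/\nu}\big(\la y\ra^4|\nabla q_k|^2+\la y\ra^2q_k^2\big)dy\lesssim1 .
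$$
Along a subsequence $q_k\to q$ in $L^2_{loc}$, where $\la y\ra q\in L^2$ and $q$ is even in $y_2$. By \eqref{orth}, \eqref{Z} and the tail bound \eqref{A2},
\begin{equation}\label{limorth}
\int q\la y\ra^{-2}dy=\int q\,y_1\la y\ra^{-2}dy=0 .
\end{equation}
By \eqref{om3}, \eqref{A1} and \eqref{A3}, we have at $z=a+\nu y$
$$
\nu^{-2}\nabla_y\Ms\vep_k=\nabla_y\Big(\frac{e^{-\psi}q_k}U\Big)-\nabla\Phi_{q_k}+O(\nu^{1/3}).
$$
The left-hand side tends to zero in $L^2_{loc}(dy)$, because $Q(\vep_k)\to0$. We take the divergence and pass to the limit. The function $F=q/U$ then satisfies
$$
\Delta F+UF=0,\qquad\int F^2\la y\ra^{-6}dy<\infty .
$$
In particular it is smooth. Its Fourier mode of order $j\ge0$ solves an ordinary differential equation whose regular solutions are the multiples of
$$
|y|^j\Big(j+\frac{1-|y|^2}{1+|y|^2}\Big).
$$
The integral bound excludes $j\ge2$. So $F$ is a combination of $(1-|y|^2)\la y\ra^{-2}$ and $y_1\la y\ra^{-2}$. Both coefficients vanish by \eqref{limorth}, since $\int U(1-|y|^2)\la y\ra^{-4}=\frac{4\pi}3\neq0$. Hence $q=0$.

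\step{3}{Conclusion} We now know that $q_k\to0$ in $L^2_{loc}$. With \eqref{A2} this gives $\nu^{2/3}\|\vep_k\|_{L^{3/2}}\to0$, and then \eqref{A5} gives $\nu^4\int|\nabla G*\vep_k|^2/\omega\to0$. Hence $\int|\nabla(\omega\vep_k)|^2/\omega\to0$. All three terms on the right of \eqref{hardy} tend to zero, which contradicts $\nh{\vep_k}=1$.
\end{proof}

\section{Corrected multisoliton in parabolic variables}\label{sec:W}

Our approximate solution, and its difference from the sum of the two solitons, are
$$
W=W[\nu,b]=\frac{\nu^2\chi}{\omega},\qquad r=W-U_+-U_- .
$$

\subsection{The profile and its parameter derivatives}

\begin{lemma}[Estimates for the profile]\label{lem:W}\leavevmode

\noindent\textup{(i) (Size)} We have
\begin{gather}
|r|+\nu|\pa_\nu r|\lesssim\frac{\nu^2}{d^2\la z\ra^2},\qquad|\pa_br|\lesssim\frac{\nu^2}{d^3\la z\ra},\label{r1}\\
\no r\lesssim\nu^2,\qquad\|r\|_{L^{3/2}}+\nu\|\pa r\|_{L^{3/2}}\lesssim\nu^{4/3},\qquad\no{U_\pm}+\no W\lesssim\nu,\qquad\no{\pa U_\pm}+\no{\pa W}\lesssim1.\label{r2}
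\end{gather}
\textup{(ii) (Local mass)} The quantity $N=\int\chi W$ satisfies
\begin{equation}\label{N}
N=16\pi+8\pi\nu^2L+O(\nu^2),\qquad\pa_\nu N=16\pi\nu L+O(\nu),\qquad\pa_bN=O(\nu).
\end{equation}
\textup{(iii) (Parameter derivatives)} We have
\begin{equation}\label{MW}
\big|\Ms\pa W-\chi\,\pa(\nu^2)\big|\lesssim\nu^2\mathbf 1_{\{|z|\le6\}}.
\end{equation}
\end{lemma}

\begin{proof}
(i) For $|\xi|\le1$ we have $r=U_+(e^\psi-1)-U_-$. There \eqref{r1} follows from \eqref{psi}, which gives $|\psi|\lesssim d^2$. Outside the unit balls around $\pm a$, each of $W$, $U_+$ and $U_-$ satisfies \eqref{r1} separately. Integration gives \eqref{r2}.

(ii) We have $N=16\pi+\int\chi r-\int(1-\chi)(U_++U_-)$. The last integral is $O(\nu^2)$ and its derivatives are $O(\nu)$. By \eqref{r1}, $\int\chi|\pa_br|\lesssim\nu$. Next, $U_+$ and $\pa_\nu U_+$ are radial in $\xi$, and the angular average of $e^\psi-1$ is $|\xi|^2/4+O(\nu^2+|\xi|^3)$. Hence
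$$
\int\chi r=\frac12\int_{|\xi|<1}|\xi|^2U_++O(\nu^2),\qquad\int\chi\pa_\nu r=\frac12\int_{|\xi|<1}|\xi|^2\pa_\nu U_++O(\nu).
$$
We conclude with the explicit integrals
\begin{equation}\label{second}
\int_{|\xi|<1}|\xi|^2U_+=16\pi\nu^2L+O(\nu^2),\qquad\int_{|\xi|<1}|\xi|^2\pa_\nu U_+=32\pi\nu L+O(\nu).
\end{equation}

(iii) The left-hand side of \eqref{MW} vanishes for $|z|>6$. Let $\dot U=\pa(U_++U_-)$. The definition of $\omega$ gives $\pa\ln\omega=-\Phi_{\dot U}+O(1)$, so that
$$
\nu^{-2}\big(\Ms\pa W-\chi\,\pa(\nu^2)\big)=(\chi-1)\Phi_{\dot U}+(\Gamma-G)*\dot U-G*\pa r+O(1).
$$
The first term is bounded, since $|\Phi_{\dot U}|\lesssim1/d$. For the second, note that $\pa_bU_+=-\pa_1U_+$ and $\pa_\nu U_+=-\nabla\cdot(yU_+)$. So $\dot U$ is the divergence of a field of size $O(1)$ in $L^1$, while $\nabla(\Gamma-G)$ is bounded. The third term is $O(\nu^{1/3})$ by \eqref{r2} and \eqref{A3}.
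\end{proof}

\subsection{The current and the moments near the profile}

In this subsection $w=W+\vep$ is even. No orthogonality is required.

\begin{lemma}[Decomposition of the current]\label{lem:J}
The current in \eqref{eqw} is
\begin{equation}\label{J}
J=\frac{\nabla\Ms\vep}\omega-\theta z\vep+R,\qquad\no R\lesssim\nu^2+\big(\nu^{1/3}+\nu^{-5/3}\no\vep\big)\nh\vep .
\end{equation}
\end{lemma}

\begin{proof}
The last identity in \eqref{om1} gives $J=\omega^{-1}\nabla(\omega w)-w(\theta z+\nabla\Phi_{r+\vep})$. Since $\omega w=\nu^2\chi+\Ms\vep+\nu^2G*\vep$ and $\theta W=0$, the formula for $J$ holds with
$$
R=\frac{\nu^2}\omega\nabla\chi-W\nabla\Phi_r+\frac{\nu^2}\omega(1-\chi)\nabla G*\vep-W(\nabla\Phi_\vep-\nabla G*\vep)-\vep\nabla\Phi_{r+\vep}.
$$
We estimate the five terms with Lemma \ref{lem:ineq} and \eqref{r2}. In order, their norms are at most a constant times
$$
\nu^2,\qquad\nu^{2/3}\|r\|_{L^{3/2}},\qquad\nu^2\no\vep,\qquad\nu\|\vep\|_{L^{3/2}},\qquad\nh\vep\|r+\vep\|_{L^{3/2}}.
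$$
It remains to use $\|r\|_{L^{3/2}}\lesssim\nu^{4/3}$ and \eqref{A1}.
\end{proof}

\begin{lemma}[Expansion of the moments]\label{lem:mom}
Let $\varphi$ be even and $O(\la z\ra^{-1})$. Assume that $\varphi(\ai+v)=\varphi_0+\varphi_1v_1+P(v)+O(|v|^3)$ as $v\to0$, where $P$ is a quadratic form. Then
\begin{equation}\label{mom}
\la\sigma,\varphi\ra=\varphi_0n+16\pi\varphi_1b+8\pi(\varphi_0+\Delta P)\nu^2L+O\big(\nu^2+(1+|\varphi_1|\sqrt L)\no\vep\big).
\end{equation}
In particular,
\begin{equation}\label{mXY}
\begin{aligned}
m&=n+8\pi\nu^2L+O(\nu^2+\no\vep),\\
X&=64\pi b-8n-32\pi\nu^2L+O(\nu^2+\sqrt L\no\vep),\\
Y&=n+O(\nu^2+\no\vep).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\varphi=\varphi-\varphi_0\chi$. Then $\la\sigma,\varphi\ra=\varphi_0(n+N-16\pi)+\int w\tilde\varphi$, and $N$ is given by \eqref{N}. Near $\pm a$ we have $|\tilde\varphi|\lesssim|\varphi_1|d+d^2$. So \eqref{r1} and the Cauchy-Schwarz inequality give
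$$
\int|r\tilde\varphi|\lesssim\nu^2,\qquad\int|\vep\tilde\varphi|\lesssim(1+|\varphi_1|\sqrt L)\no\vep .
$$
Finally we insert $v=\xi+(b,0)$ in the expansion of $\varphi$. As $U_+$ is radial in $\xi$, \eqref{second} gives
\[
\int(U_++U_-)\tilde\varphi=2\int_{|\xi|<1}U_+\tilde\varphi+O(\nu^2)=16\pi\varphi_1b+8\pi\Delta P\,\nu^2L+O(\nu^2).\qedhere
\]
\end{proof}

\section{Bootstrap regime and modulation equations}\label{sec:boot}

\subsection{Initial data and bootstrap regime}

We fix a large constant $K$, and then a small $\nu_0$. Let $L_0=|\ln\nu_0|$. For $s\in[-1,1]^2$ we consider the initial datum
\begin{equation}\label{data}
u_0=(1+\beta)(U_++U_-),\qquad\nu=\nu_0,\qquad b=b_0:=s_1\nu_0^2L_0^{3/2},\qquad\beta=\nu_0^2\Big(\frac{L_0}2+s_2K^4\Big).
\end{equation}
It is smooth, even, positive, and belongs to $L^1\cap\Ec$.

We shall only have a rough bound on $\nu'$, so we read the blowup law from $m$ instead. When $m$ is small and positive, we define $\ell\ge1$ by
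$$
m=8\pi\ell e^{-2\ell},\qquad\text{and we set}\qquad S=e^{2\ell}(X^2+Y^2)^{1/2}.
$$

\begin{definition}[Bootstrap regime]\label{def}
The solution is \emph{trapped} on a time interval starting at $0$ if the following holds there.
\begin{itemize}
\item[(i)] (Decomposition) The number $\ell$ is defined, and $w=W[\nu,b]+\vep$ with $C^1$ parameters. The remainder satisfies \eqref{orth}, and
\begin{equation}\label{boot}
\ell>L_0-1,\qquad|L-\ell|<1,\qquad|b|<\nu^2L^2,\qquad\no\vep<K\nu^2 .
\end{equation}
At $\tau=0$, the parameters are those of Lemma \ref{lem:init}.
\item[(ii)] (Unstable moments) $S\le K^3$.
\end{itemize}
\end{definition}

The orthogonality conditions are handled by the implicit function theorem. For fixed $w$, let $\mathcal F_j(\nu,b)=\int(w-W)Z_j$. By \eqref{Z}, \eqref{r1} and \eqref{A1}, the Jacobian matrix of $\mathcal F$ satisfies
\begin{equation}\label{jac}
\nu\,\nabla_{\nu,b}\mathcal F=\Lambda+O\big(\nu+\nu^{-1}\no{w-W}\big),\qquad\Lambda=2\operatorname{diag}\Big(\int\frac{\nabla\cdot(yU)}{\la y\ra^2},\int\frac{y_1\pa_1U}{\la y\ra^2}\Big).
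\end{equation}
The first integral equals $\int2|y|^2\la y\ra^{-4}U>0$ and the second is negative. So $\Lambda$ is invertible.

\begin{lemma}[Initial estimates]\label{lem:init}
At $\tau=0$ we have $\ell=L_0+O(K^4/L_0)$ and
\begin{equation}\label{XY0}
X=64\pi s_1\nu_0^2L_0^{3/2}+O(\nu_0^2L_0),\qquad Y=16\pi s_2K^4\nu_0^2+O(\nu_0^2).
\end{equation}
There are parameters $(\nu,b)=(\nu_0,b_0)+O(\nu_0^2)$ for which \eqref{orth} and \eqref{boot} hold, with $\no\vep\lesssim\nu^2$.
\end{lemma}

\begin{proof}
With the parameters $(\nu_0,b_0)$, the remainder is $\vep=\beta(U_++U_-)-r$. By Lemma \ref{lem:W}, $\no\vep\lesssim\nu_0^2$ and $n=16\pi s_2K^4\nu_0^2+O(\nu_0^2)$. The estimates of $\ell$, $X$ and $Y$ now follow from \eqref{mXY}.

Next, $|\mathcal F(\nu_0,b_0)|\lesssim\nu_0$ by \eqref{A1}. On a disc of radius $C\nu_0^2$ around $(\nu_0,b_0)$, we have $\no{u_0-W}\lesssim\nu_0^2$ by \eqref{r2}. For a large absolute constant $C$, \eqref{jac} shows that $\mathrm{Id}-\nu_0\Lambda^{-1}\mathcal F$ is a contraction of this disc. We take its fixed point.
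\end{proof}

\subsection{Modulation equations}

\begin{lemma}[Equations for the moments]\label{lem:mod}
A trapped solution satisfies
\begin{gather}
|n|\lesssim K^3\nu^2,\qquad|b|\lesssim\nu^2L,\qquad|L-\ell|\lesssim K^3/L,\label{mod1}\\
|X'-X|+|Y'-Y|\lesssim K^2\nu^2,\label{mod2}\\
(\ell^2)'=\gamma+O(K^3/\ell).\label{mod3}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1}. \emph{Proof of \eqref{mod1}}. We have $|X|+|Y|\lesssim K^3\nu^2$. So \eqref{mXY} gives the bounds on $n$ and $b$, and also
\begin{equation}\label{mnu}
m=8\pi\nu^2L\big(1+O(K^3/L)\big).
\end{equation}
Taking logarithms, we get $2\ell-\ln\ell=2L-\ln L+O(K^3/L)$. The bound on $L-\ell$ follows.

\step{2}{Proof of \eqref{mod2}} Let $\varphi\in\{p,g\}$. By \eqref{Ag}, Lemma \ref{lem:mom} applies to $\As\varphi-\varphi$ with $\varphi_0=\varphi_1=\Delta P=0$. Hence $\la\sigma,\As\varphi-\varphi\ra=O(K\nu^2)$, and it remains to bound the quadratic term in \eqref{id}.

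Let $\mathcal B=B(\ai,\frac12)\cup B(-\ai,\frac12)$. We have $\int U_\pm|z\mp\ai|\lesssim\nu$, and \eqref{r2} and \eqref{A1} give $\int|r+\vep|\la z\ra^{-1}\lesssim K\nu$. So for every function $f$,
\begin{equation}\label{dual}
|\la\sigma,f\ra|\lesssim K\nu\Big(\sup_{\R^2}\la z\ra|f|+\sup_{\mathcal B}|\nabla f|\Big).
\end{equation}
As $\varphi$ is smooth and compactly supported, $|k_\varphi|\lesssim\la z\ra^{-1}\la z'\ra^{-1}$. If $z\in\mathcal B$, then $k_\varphi$ is locally constant for $|z-z'|<\frac12$, and it is smooth off the diagonal. Thus $|\nabla_zk_\varphi|\lesssim\la z'\ra^{-1}$ on $\mathcal B\times\R^2$, the symmetric bound holds for $\nabla_{z'}k_\varphi$, and $|\nabla_z\nabla_{z'}k_\varphi|\lesssim1$ on $\mathcal B\times\mathcal B$. Applying \eqref{dual} in $z$ and then in $z'$, we obtain $|\la\sigma\otimes\sigma,k_\varphi\ra|\lesssim K^2\nu^2$.

\step{3}{Proof of \eqref{mod3}} Let $U^\circ_\pm$ be the solitons of scale $\nu$ centered exactly at $\pm\ai$, and let $\tilde\vep=w-U_+^\circ-U_-^\circ$. By \eqref{r2} and \eqref{mod1}, $\no{\tilde\vep}\lesssim K\nu^2+|b|\lesssim\nu^2L$. Equations \eqref{eqw} and \eqref{eqh} give
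$$
m'=\int w\nabla h\cdot\Big(\nabla\Phi_w+\frac z2-\nabla\Psi\Big)=\int w\nabla h\cdot(V+\nabla\Phi_{\tilde\vep}),
$$
where
$$
V=\sum_\pm\frac{4\nu^2(z\mp\ai)}{|z\mp\ai|^2(\nu^2+|z\mp\ai|^2)}.
$$
By \eqref{hbound} we have $|V||\nabla h|\lesssim\nu^2\la z\ra^{-1}$ and
$$
\|w\nabla h\|_{L^{6/5}}\lesssim\nu^2+\no{\tilde\vep}\|\omega^{-1/2}\nabla h\|_{L^3}\lesssim\nu^2L .
$$
Then \eqref{A1} and \eqref{A3} show that $\int|\tilde\vep||V||\nabla h|\lesssim\nu^3L$ and $\int w|\nabla h||\nabla\Phi_{\tilde\vep}|\lesssim\nu^{7/3}L^2$. In $\int(U_+^\circ+U_-^\circ)V\cdot\nabla h$, the cross terms and the region outside the unit balls around $\pm\ai$ contribute $O(\nu^4)$. With $\zeta=|z-\ai|$, formula \eqref{hflux} now gives
\begin{align*}
m'&=2\int_{\zeta<1}U^\circ_+\,\frac{4\nu^2\,\pa_\zeta h}{\zeta(\nu^2+\zeta^2)}\,dz+O(\nu^{9/4})\\
&=-2\gamma\nu^2\int_{\R^2}\frac{|y|^2U}{1+|y|^2}\,dy+O(\nu^{9/4})=-8\pi\gamma\nu^2+O(\nu^{9/4}).
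\end{align*}
Dividing by \eqref{mnu}, we get $(2-\ell^{-1})\ell'=-m'/m=\gamma/L+O(K^3/L^2)$. This proves \eqref{mod3}.
\end{proof}

For the parameters themselves, a rough bound is enough. From now on we write
$$
D=\nu^2+\nh\vep .
$$

\begin{lemma}[Equations for the parameters and the local mass]\label{lem:fast}
A trapped solution satisfies
\begin{equation}\label{fast}
\nu\big(|\nu'|+|b'|\big)\lesssim D,\qquad n'=-16\pi L\nu\nu'+O(D).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{J} and \eqref{A5}, $\no{J+\theta z\vep}\lesssim D$. By \eqref{Z}, $\|\omega^{-1/2}\nabla Z_j\|_{L^2}\lesssim\nu^{-2}$ and $\int\theta|z||\vep||\nabla Z_j|\lesssim\nu\no\vep$. Hence $|\int Z_j\pa_\tau w|\lesssim\nu^{-2}D$. Differentiating \eqref{orth} and using \eqref{jac}, we obtain the first bound.

Next, $n=\int\chi w-N$, and $(\int\chi w)'=-\int J\cdot\nabla\chi=O(D)$. The second estimate follows from \eqref{N} and the first one.
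\end{proof}

\section{Analysis in the bootstrap regime}\label{sec:an}

\subsection{The energy estimate}

\begin{proposition}[Control of the remainder]\label{prop:en}
A trapped solution satisfies $\no\vep\le C\nu^2$, with $C$ independent of $K$.
\end{proposition}

\begin{proof}
\textbf{Step 1}. \emph{The energy identity}. Since $\pa_\tau\vep=\nabla\cdot J-\pa_\tau W$ and $\Ms$ is symmetric,
\begin{equation}\label{en1}
\frac12E'=-\int J\cdot\nabla\Ms\vep-\int\vep\,\Ms\pa_\tau W+\frac12\int\vep^2\pa_\tau\omega-\nu\nu'\int\vep\,G*\vep .
\end{equation}

\noindent\underline{\it The dissipative term}. By \eqref{J} and an integration by parts, the first term equals
$$
-\int\frac{|\nabla\Ms\vep|^2}\omega-\frac12\int(\omega\vep)^2\,\nabla\cdot\Big(\frac{\theta z}\omega\Big)-\nu^2\int\theta\vep\,z\cdot\nabla G*\vep-\int R\cdot\nabla\Ms\vep .
$$
By \eqref{om2}, the first two of these terms add up to at most $-Q(\vep)$. The third is $O(\nu^2D^2)$ by \eqref{A4}. The fourth is $O(\nu^2D+K\nu^{1/3}D^2)$ by \eqref{J} and \eqref{A5}.

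\smallskip
\noindent\underline{\it The modulation term}. By \eqref{MW}, \eqref{fast} and \eqref{A1},
$$
\int\vep\,\Ms\pa_\tau W=2\nu\nu'n+O\Big(\nu D\int_{|z|\le6}|\vep|\Big)=2\nu\nu'n+O(\nu\sqrt LD^2).
$$

\noindent\underline{\it The variation of the weights}. By \eqref{om1} and \eqref{fast},
$$
\int\vep^2|\pa_\tau\omega|\lesssim\nu^{-1}D\no\vep\nh\vep\lesssim K\nu D^2 .
$$
In the last term of \eqref{en1}, we use \eqref{A1} and \eqref{A3} for $|z|\le4$, and \eqref{A4} for $|z|\ge4$. This gives
$$
\Big|\nu\nu'\int\vep\,G*\vep\Big|\lesssim D\big(\sqrt L\nh\vep\,\nu^{-5/3}\no\vep+\no\vep^2\big)\lesssim K\nu^{1/4}D^2 .
$$
Collecting these bounds and using \eqref{coerQ}, we obtain
\begin{equation}\label{en2}
\frac12E'\le-c_0\nh\vep^2-2\nu\nu'n+C\nu^2D+CK\nu^{1/4}D^2 .
\end{equation}

\step{2}{The corrected energy} Since $L'=-\nu'/\nu$, the estimates \eqref{fast} and \eqref{mod1} give
$$
\Big(\frac{n^2}{16\pi L}\Big)'=-2\nu\nu'n+O\Big(\frac{|n|D}L+\frac{n^2D}{\nu^2L^2}\Big)=-2\nu\nu'n+O\Big(\frac{K^6}L\nu^2D\Big).
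$$
We set $\tilde E=E-n^2/(8\pi L)$ and take $\nu_0$ so small that $K^6\le L$. Subtracting the last identity from \eqref{en2} and using Young's inequality, we get
$$
\tilde E'\le-c_0\nh\vep^2+C\nu^4 .
$$
On the other hand, \eqref{coerE} and \eqref{mod1} give
\begin{equation}\label{en3}
\frac12\no\vep^2-C\nu^4\le\tilde E\le\frac32\no\vep^2 .
\end{equation}
Hence $\tilde E'\le-\frac23c_0\tilde E+Ce^{-4\ell}$. By \eqref{mod3}, $\ell'=O(1/\ell)$ is small. So the function $H=e^{4\ell}\tilde E$ satisfies $H'\le-\frac12c_0H+C$ whenever $H\ge0$. Also $H(0)\le C$, by Lemma \ref{lem:init} and \eqref{en3}. Thus $H$ stays below a constant independent of $K$, and \eqref{en3} concludes the proof.
\end{proof}

\subsection{Proof of the main theorem}

We fix $K$ larger than twice the constant of Proposition \ref{prop:en}, and large enough for the arguments below. We then take $\nu_0$ small.

\medskip
\noindent - \textit{The regime can only be left through $S$.} Suppose that the solution is trapped on $[0,\tau_1)$ with $\tau_1<\infty$. By \eqref{mod3}, $\ell$ is increasing and bounded, so $\nu$ is bounded below. By \eqref{r2} and \eqref{boot},
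\begin{equation}\label{L2}
\|r+\vep\|_{L^2}\lesssim\nu^{-2}\no{r+\vep}\lesssim K,\qquad\|w\|_{L^2}\lesssim\nu^{-1}.
\end{equation}
Hence $w$ extends smoothly beyond $\tau_1$, by \eqref{lwp}. In particular $D$ is bounded, and \eqref{fast} shows that $(\nu,b)$ has a limit at $\tau_1$. By \eqref{mod1}, \eqref{mod3} and Proposition \ref{prop:en}, the inequalities \eqref{boot} are still strict at $\tau_1$. By \eqref{jac}, the decomposition extends beyond $\tau_1$. Together with Lemma \ref{lem:init}, this shows that the solution exists and is trapped as long as $S\le K^3$.

\medskip
\noindent - \textit{Choice of the initial datum.} Let $\tau^*(s)\in[0,\infty]$ be the first time at which $S\ge K^3$. Suppose that it is finite for every $s\in[-1,1]^2$. Either $S(0)>K^3$, or the solution is trapped on $[0,\tau^*]$ and $S(\tau^*)=K^3$. In the second case, \eqref{mod2} and \eqref{mod3} give
$$
S'(\tau^*)=(1+2\ell')K^3+O(K^2)>0 .
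$$
The moments $m,X,Y$ depend continuously on $(s,\tau)$. It follows in both cases that $\tau^*$ is continuous at $s$. So $s\mapsto(X,Y)(\tau^*(s))$ is a continuous map of the square which never vanishes.

By \eqref{XY0}, $\tau^*=0$ on the boundary of the square. Moreover $s_1X>0$ on the sides $|s_1|=1$, and $s_2Y>0$ on the sides $|s_2|=1$. By the Poincar\'e-Miranda theorem, a continuous map with these signs has a zero. This is a contradiction. Hence, for some $s$, the solution is trapped for all $\tau\ge0$. We fix this solution. From now on, constants may depend on it.

\medskip
\noindent - \textit{The blowup law.} Set $\lambda=\sqrt{1-t}\,\nu$ and $x_0=\sqrt{1-t}\,a$. By \eqref{mod3}, $\ell^2\ge\ell(0)^2+\gamma\tau/2$. Inserting this in \eqref{mod3} and integrating, we get $\ell^2=\gamma\tau+O(1+\sqrt\tau)$. Therefore $L-\sqrt{\gamma\tau}$ is bounded on $[0,\infty)$. This is \eqref{rate} with $T=1$, because $\gamma=\gamma_1$ by Lemma \ref{lem:gamma}. Also $x_0/\sqrt{1-t}=(2+b,0)\to(2,0)$.

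\medskip
\noindent - \textit{The uniform bound on the remainder.} Fix $t$ close to $1$, and write $\lambda=\lambda(t)$. On $[t-\lambda^2,t]$, the time $\tau$ varies by at most $\nu^2$. On this interval the scale is thus comparable to $\lambda$, and \eqref{L2} gives $\|u\|_{L^2}\lesssim\lambda^{-1}$. Applying \eqref{lwp} to the solution rescaled by $\lambda$, we obtain $\lambda^3\|\nabla u(t)\|_{L^\infty}\lesssim1$.

The function $q(y)=\lambda^2\tilde u(\lambda y,t)=\nu^2(r+\vep)(\nu y)$ therefore has a bounded gradient. By \eqref{L2}, $\|q\|_{L^2}\lesssim\nu$. Interpolating,
$$
\lambda^2\|\tilde u(t)\|_{L^\infty}=\|q\|_{L^\infty}\lesssim\|q\|_{L^2}^{1/2}\|\nabla q\|_{L^\infty}^{1/2}\lesssim\nu^{1/2}\to0 .
$$
In particular $\lambda^2u(x_0(t),t)\to8$. So $u$ blows up at $T=1$, and the origin is a blowup point.

\medskip
\noindent - \textit{There is no other blowup point.} For $|z|\ge5$ we have $w=\vep$ and $\omega\sim|z|$, so
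\begin{equation}\label{far}
\int_{|z|\ge5}|z|w^2dz\lesssim\nu^4 .
\end{equation}
Fix $\delta>0$. Then $\|u(t)\|_{L^2(|x|\ge\delta)}\lesssim(1-t)^{-1/4}$. By interpolation with the mass, $\|u(t)\|_{L^{3/2}(|x|\ge\delta)}\lesssim(1-t)^{-1/6}$. The mass inside $\{|x|<\delta\}$ creates a bounded field on $\{|x|\ge2\delta\}$. So by \eqref{A3}, away from the origin and up to $t=1$, we have $u\in L^2_tL^2_{x,loc}$ and $\nabla\Phi_u\in L^4_tL^6_{x,loc}$.

We now use the local boundedness theorem of \cite{AS}. If $v\in L^q_tL^p_x$ with $\frac2p+\frac2q<1$ on a parabolic cylinder in $\R^2\times\R$, then a solution of $\pa_tu=\Delta u-\nabla\cdot(uv)$ is bounded on a smaller cylinder with the same top, in terms of this norm of $v$ and the $L^2$ norm of $u$. Since $\frac26+\frac24<1$, $u$ stays bounded near every $x\neq0$.

\medskip
\noindent - \textit{Concentration of the mass $16\pi$.} Symmetrizing as in \eqref{kernel}, we get
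\begin{equation}\label{lip}
\Big|\frac d{dt}\int u\varphi\,dx\Big|\lesssim\|\nabla^2\varphi\|_{L^\infty}\qquad\text{for }\varphi\in C^2_c(\R^2).
\end{equation}
Thus $u(t)$ converges weakly to a measure $u_*$ as $t\to1$. Let $\delta\ge0$ and $M\ge1$. We view $\chi$ as an even function on $\R$, and set
$$
\varphi_t(x)=\chi\Big(\frac{|x|-\delta}{M\sqrt{1-t}}\Big).
$$
For $t$ close to $1$, integrating \eqref{lip} over $[t,1)$ gives $|\la u_*,\varphi_t\ra-\int u(t)\varphi_t|\lesssim M^{-2}$. As $t\to1$, we have $\la u_*,\varphi_t\ra\to u_*(\{|x|=\delta\})$.

If $\delta=0$, then $\int u(t)\varphi_t=\int w\chi(z/M)\to16\pi$ by \eqref{dual}. If $\delta>0$, the support of $\varphi_t$ is, in the variable $z$, an annulus of width $10M$ that moves to infinity. Then \eqref{far} and the Cauchy-Schwarz inequality give $\int u(t)\varphi_t\lesssim\sqrt M\nu^2\to0$. Letting $M\to\infty$, we find that $u_*(\{0\})=16\pi$, and that $u_*(\{|x|=\delta\})=0$ for every $\delta>0$. Hence $\int_{|x|<\delta}u(t)$ converges to $u_*(\{|x|<\delta\})$ as $t\to1$, and this tends to $16\pi$ as $\delta\to0$. This proves \eqref{mass} and ends the proof of Theorem \ref{thm}.\qed

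\appendix

\section{Weighted estimates and the Poisson field}\label{app:ineq}

\begin{lemma}\label{lem:ineq}
For all functions $\vep$ and $V$, and all $\rho\ge1$,
\begin{gather}
\|\vep\|_{L^{3/2}}\lesssim\min\big(\nu^{-\frac53}\no\vep,\ \nu^{-\frac23}\nh\vep\big),\qquad\int\frac{|\vep|}{\la z\ra}\lesssim\min\big(\nu^{-1}\no\vep,\ \sqrt L\nh\vep\big),\label{A1}\\
\nu^{\frac23}\|\vep\|_{L^{3/2}(d\ge\rho\nu)}+\int_{d\ge\rho\nu}\frac\nu d|\vep|\lesssim\big(\rho^{-\frac23}+\nu^{\frac23}\big)\nh\vep,\label{A2}\\
\|\nabla\Phi_\vep\|_{L^6}+\|\nabla G*\vep\|_{L^6}+\|\nabla\Phi_\vep-\nabla G*\vep\|_{L^\infty}+\|G*\vep\|_{L^\infty}\lesssim\|\vep\|_{L^{3/2}},\label{A3}\\
\int_{|z|\ge4}|z|\big(|G*\vep|^2+|\nabla G*\vep|^2\big)\lesssim\no\vep^2,\label{A4}\\
\no{\vep V}\lesssim\nh\vep\|V\|_{L^6},\qquad\no{WV}\lesssim\nu^{\frac23}\|V\|_{L^6},\label{A6}\\
\nu^2\no{\omega^{-1}\nabla G*\vep}\lesssim\nu^{\frac23}\|\vep\|_{L^{3/2}}+\nu^2\no\vep,\qquad\no{\omega^{-1}\nabla\Ms\vep}\lesssim\nh\vep .\label{A5}
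\end{gather}
\end{lemma}

\begin{proof}
By \eqref{om1}, we have $\omega^{-1/2}\sim d^{-2}\la z\ra^{3/2}$ and $(\omega(1+d^{-2}))^{-1/2}\sim d^{-1}\la z\ra^{1/2}$. The $L^6$ norms of these two functions are $O(\nu^{-5/3})$ and $O(\nu^{-2/3})$. After division by $\la z\ra$, their $L^2$ norms are $O(\nu^{-1})$ and $O(\sqrt L)$. H\"older's inequality gives \eqref{A1}. It also gives \eqref{A2}, because
$$
\|d^{-1}\la z\ra^{1/2}\|_{L^6(d\ge\rho\nu)}\lesssim(\rho\nu)^{-2/3}+1,\qquad\|d^{-2}\la z\ra^{1/2}\|_{L^2(d\ge\rho\nu)}\lesssim(\rho\nu)^{-1}+1 .
$$
The first two bounds in \eqref{A3} are the Hardy-Littlewood-Sobolev inequality. The last two hold because $\nabla(\Gamma-G)$ and $G$ belong to $L^3$. For \eqref{A4}, note that $G$ and $\nabla G$ are integrable and supported in the unit ball, and that $\omega\sim|z|$ for $|z|\ge3$.

The bounds \eqref{A6} follow from H\"older's inequality and
$$
\|\omega^{1/2}\vep\|_{L^3}\lesssim\|\omega^{1/2}\vep\|_{H^1}\lesssim\nh\vep,\qquad\|\omega^{1/2}W\|_{L^3}=\nu^2\|\chi\omega^{-1/2}\|_{L^3}\lesssim\nu^{2/3}.
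$$
For the first bound in \eqref{A5}, write $\nu^2/\omega=W+(1-\chi)\nu^2/\omega$ and use \eqref{A3}, \eqref{A4} and \eqref{A6}. The second follows from the first, \eqref{A1} and \eqref{om1}.
\end{proof}

\section{The constant in the blowup law}\label{app:gamma}

\begin{lemma}\label{lem:gamma}
The constant of Proposition \ref{prop:h} satisfies $\gamma=\frac3{16}-16A$ and $\frac4{7e}\le\gamma<\frac12$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. \emph{The identity}. We use the notation of Section \ref{sec:test}. By \eqref{Omega} and \eqref{defA}, the function $e^{-\Psi}\Omega$ solves \eqref{eqh}. Hence $\Omega=e^\Psi h$. Since $\psi_0-\zeta^2/4$ is harmonic and vanishes at $\ai$, \eqref{psi0} gives
$$
\overline{e^{\psi_0}}=1+\frac{\zeta^2}4+\frac12\Big(\frac1{16}+\frac1{128}\Big)\zeta^4+O(\zeta^5).
$$
By \eqref{hflux}, $\overline h=1-\frac\gamma{16}\zeta^4+O(\zeta^6)$. As $(e^{\psi_0}-1)(h-1)=O(\zeta^6)$, we obtain
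$$
\overline\Omega=\frac1{\zeta^4}+\frac1{4\zeta^2}+\frac9{256}-\frac\gamma{16}+O(\zeta).
$$
The constant term in the average of \eqref{defA} is $\frac3{128}+A$. Hence $\gamma=\frac3{16}-16A$.

\step{2}{The lower bound} We identify $\R^2$ with $\mathbb C$, so that $e^{-\Psi}=\frac e{256}|z^2-4|^4e^{-|z|^2/4}$. The field $V=\nabla\ln|z^2-4|$ has divergence $2\pi(\delta_{\ai}+\delta_{-\ai})$, so $-\int V\cdot\nabla h=4\pi$. Moreover
$$
\int e^{-\Psi}|V|^2=\frac e{64}\int|z|^2(|z|^4+16)e^{-|z|^2/4}=28\pi e .
$$
The Cauchy-Schwarz inequality gives $16\pi^2\le28\pi e\cdot\pi\gamma$.

\step{3}{The upper bound} The flux of $-e^\Psi\nabla h$ through a circle $|z|=\rho>2$ is $\pi\gamma$. Hence $(\pi\gamma)^2\le\oint e^\Psi\cdot\oint e^\Psi|\nabla h|^2$ on this circle. The average of $|z^2-4|^{-4}$ over it is $(\rho^4+16)/(\rho^4-16)^3$. We divide by $\oint e^\Psi$, integrate in $\rho$, and set $s=\rho^2/4$. This gives
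\[
\frac1\gamma\ge\frac e4\int_1^\infty\frac{(s^2-1)^3}{s(s^2+1)}e^{-s}ds>\frac e4\int_1^\infty(s^3-4s)e^{-s}ds=2 .\qedhere
\]
\end{proof}

\end{document}
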